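\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{float}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{Hamiltonian Cycles and Path Covers of\\ Circular-Arc Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular-arc graph is the intersection graph of a family of arcs of a circle. A path cover of a graph is a family of disjoint paths that together contain every vertex. We show that, for a circular-arc graph with $n$ vertices and $m$ edges, a minimum path cover and a Hamiltonian cycle, if there is one, can be found in $O(n+m)$ time. When the arcs are given, the algorithms take $O(n\log n)$ time. The best established bound for the cycle problem was $O(\Delta n)$, where $\Delta$ is the maximum degree. We also prove that a circular-arc graph is Hamiltonian if and only if its subtour elimination linear program is feasible. Both results come from a system of inequalities on the unrolled circle. The main step is to show that $O(\log n)$ laps of a greedy procedure suffice to solve this system.

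\vspace*{3mm}\noindent{\bf Keywords:} circular-arc graphs, Hamiltonian cycles, path covers, linear-time algorithms, subtour elimination
\end{abstract}

\section{Introduction}

An \emph{interval graph} is the intersection graph of a finite family of intervals of the real line, and a \emph{circular-arc graph} is the intersection graph of a finite family of arcs of a circle. In both cases the family is called a \emph{model} of the graph. Many problems on interval graphs are solved by one sweep of a model from left to right. A circle has no leftmost point, so the last decisions of a sweep have to agree with the first ones. It is a recurrent question whether the efficiency of an interval algorithm survives this requirement. \citet{LSS} studied the normal Helly circular-arc graphs, whose models look like interval models around each arc, and expected many interval algorithms to extend to them. We consider the Hamiltonian cycle and path cover problems, and show that linear time is attainable on all circular-arc graphs.

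On interval graphs, both problems are solvable in $O(n+m)$ time \citep{Keil,AP,Damaschke}, and in $O(n)$ time from a sorted model \citep{CPL}. On circular-arc graphs, \citet{SCH} find a Hamiltonian cycle in $O(n^2\log n)$ time, and \citet{HC11b} find it in $O(\Delta n)$ time. The latter bound can be quadratic even when $m=O(n)$. For path covers, \citet{HC06} obtain in $O(n)$ time a solution with at most one path more than the optimum, and leave the last unit to the cycle problem. Faster exact algorithms were announced by \citet{LM} and \citet{LMRM}. To the best of our knowledge their correctness was never established; see the discussion by \citet{HC06}.

Let $\ell$ be the least number of arcs that cover a point of the circle other than an extreme. Our main result is the following.

\begin{theorem}\label{thm:main}
A minimum path cover of a circular-arc graph, and a Hamiltonian cycle whenever one exists, can be found deterministically in $O(n+m)$ time. Given a model with sorted extremes, they can be found in $O(n\cdot\min\{\ell+1,\log n\})$ time.
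\end{theorem}

In particular, the Hamiltonian path problem is solved within the same bounds.

Section~\ref{sec:pre} fixes the notation and states the results that we take from the literature. Section~\ref{sec:why} explains what goes wrong on the circle. In Section~\ref{sec:structure} we characterize the Hamiltonian circular-arc graphs and prove the bound on the number of laps. The algorithms are given in Section~\ref{sec:alg}, and Section~\ref{sec:conclusions} lists some open problems.

\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is a circular-arc graph with $n\ge3$ vertices and $m$ edges, and $\pi(G)$ is the least number of paths in a path cover of $G$. A graph is \emph{$1$-tough} if the removal of any set $S$ of vertices leaves at most $\max\{1,|S|\}$ components. Logarithms are in base $2$, and running times refer to the word RAM.

\subsection{Circular-arc models}

A model $\M$ of $G$ can be computed in $O(n+m)$ time \citep{McConnell}. We take its arcs to be open, with distinct extremes. We let $P=2n$, identify the circle with $\mathbb{R}/P\Z$, and place the extremes at the integer points. Thus $\ell$ is the least number of arcs covering a \emph{segment} $(x,x+1)$. Every arc meets at least $\ell-1$ others, so
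\begin{equation}\label{eq:load}
n(\ell-1)\le 2m.
\end{equation}

We use the following two theorems.

\begin{theorem}[\citealp{Keil,CPL,HC11a}]\label{thm:interval}
An interval graph with $n\ge3$ vertices is Hamiltonian if and only if it is $1$-tough. Given a sorted model, this can be decided, and a Hamiltonian cycle found, in $O(n)$ time.
\end{theorem}

\begin{theorem}[\citealp{LB}]\label{thm:matching}
Consider a bipartite graph with sides $X$ and $Y$, where $Y$ is circularly ordered and the neighborhood of each vertex of $X$ is a range of $Y$, given by its ends. A maximum matching can be found in $O(|X|+|Y|)$ time.
\end{theorem}

\subsection{Lifts, steps, and walks}

A \emph{lift} of an arc is an interval of the real line that projects bijectively onto it. The lifts of an arc differ by multiples of $P$, and each is shorter than $P$. Every integer is an extreme of exactly one lift. A \emph{translate} of an object always means a translate by a multiple of $P$.

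A \emph{step} is a pair $(a,b)$ of integers with $a\le b$, which we also regard as an interval. Let $\iota(a,b)$ be the number of lifts contained in it. The \emph{demand} of the step is
\[
d(a,b)=\begin{cases}\iota(a,b)+1&\text{if }\iota(a,b)>0,\\ 0&\text{otherwise.}\end{cases}
\]
The \emph{hull} of a finite nonempty family of lifts is the smallest step containing all of them.

\begin{proposition}\label{prop:basic}\mbox{}
\begin{enumerate}[(i)]
\item If $a\le a'\le b\le b'$, then $\iota(a,b')+\iota(a',b)\ge\iota(a,b)+\iota(a',b')$.
\item If $\iota(a,b)>n$, then $b-P\ge a$ and $d(a,b)\le d(a,b-P)+n$.
\item If $\iota(a,b)\le n$, then $b-a<3P$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), each lift is counted on the left at least as often as on the right. For (ii), at most $n$ lifts end in $(b-P,b]$, so at least $\iota(a,b)-n\ge1$ of the lifts in $(a,b)$ end no later than $b-P$. For (iii), a step of length $3P$ contains two lifts of every arc.
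\end{proof}

A \emph{walk} from $x_0$ to $x_r$ is a sequence of integers $x_0\le x_1\le\dots\le x_r$. Its steps are the pairs $(x_{i-1},x_i)$, its \emph{length} is $x_r-x_0$, and its \emph{weight} is the sum of the demands of its steps. A length of $P$ is a \emph{lap}. For $x\ge0$, let $N(x)$ be the maximum weight of a walk from $0$ to $x$.

\section{Why is the circle harder than the line?}\label{sec:why}

Two features of the interval case are lost. The first is the characterization in Theorem~\ref{thm:interval}. Take a triangle, attach a pendant vertex to each of its corners, and add a universal vertex. The resulting graph is circular-arc and $1$-tough. It is not Hamiltonian, because its three vertices of degree two have a common neighbor. We replace toughness with the subtour elimination constraints of \citet{DFJ}. Say that $G$ is \emph{fractionally Hamiltonian} if its edges can be given nonnegative weights so that the edges at each vertex have total weight $2$, and the edges leaving each nonempty proper set of vertices have total weight at least $2$.

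The second is the direction of travel. The interval algorithms build paths that advance from left to right. The circular analogue is a cycle that goes once around the circle. For such a cycle the circle is cut at $n$ points, and each of the $n$ pieces lies in its own arc. A step containing $k\ge 1$ lifts must then contain at least $k+1$ of the lifted points, which explains the definition of demand. However, a Hamiltonian graph need not have such a cycle. On a circle of length $8$, consider the arcs with lifts $(1,2)$, $(0,7)$, $(3,4)$, and $(-2,5)$. They cover the circle and form a Hamiltonian cycle in this order. The two short arcs require all four points, and then the step $(-2,7)$ contains four points while its demand is five. So we must also look for cycles that do not go around, without knowing where they leave the circle open.

Placing points so as to meet demands is a circular covering problem, and we treat it through difference constraints, in the manner of \citet{BOR}. The function $N$ counts the points of the greedy solution on the half-line, in which every point is placed as late as possible. The difficulty is to bound the number of laps after which a periodic solution can be read from $N$.

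\section{The structure of Hamiltonian circular-arc graphs}\label{sec:structure}

\subsection{Potentials}

For an integer $t\ge n$, a \emph{$t$-potential} is a nondecreasing function $\Phi\colon\Z\to\Z$ with $\Phi(x+P)=\Phi(x)+t$. Write $\Phi(a,b)=\Phi(b)-\Phi(a)$. We think of $\Phi$ as $t$ points of the circle, of which $\Phi(x,x+1)$ lie in the segment $(x,x+1)$. A step is \emph{satisfied} if $\Phi(a,b)\ge d(a,b)$, and \emph{tight} if equality holds. A walk is tight if all its steps are. The potential is \emph{feasible} if it satisfies every step. By Proposition~\ref{prop:basic}(ii), it is enough to satisfy the steps with $\iota\le n$.

A \emph{weighting} $\mu$ is a finite set of non-integer points of the circle with nonnegative weights. For a set $S$ of arcs, $\mu(S)$ denotes the weight of the points covered by the union of $S$.

\begin{lemma}\label{lem:weights}
Let $\mu$ be a weighting of integer total weight $t\ge n$, such that $\mu(S)\ge|S|+1$ whenever $1\le|S|<n$. Then some $t$-potential satisfies all the steps with $\iota<n$. If the inequality also holds for $|S|=n$, then this potential is feasible.
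\end{lemma}

\begin{proof}
Lift the points to the line, let $F(x)$ be the signed weight between $0$ and $x$, and let $\Phi=\lfloor F\rfloor$. Given a step $(a,b)$ with $\iota(a,b)\ge1$, let $S_j$ be the set of arcs with at least $j$ lifts in it. A point covered by $S_j$ has at least $j$ lifts in $(a,b)$. Hence
\[
F(b)-F(a)\ge\sum_{j\ge1}\mu(S_j)\ge 1+\sum_{j\ge1}|S_j|=d(a,b),
\]
provided that the hypothesis applies to every nonempty $S_j$. It always does when $\iota(a,b)<n$. Since $d(a,b)$ is an integer, $\Phi(a,b)\ge d(a,b)$.
\end{proof}

\begin{lemma}\label{lem:hall}
From a feasible $t$-potential we can find, in $O(t)$ time, a Hamiltonian cycle if $t=n$, and a cover by at most $t-n$ paths if $t>n$.
\end{lemma}

\begin{proof}
The $t$ points cut the circle into $t$ closed pieces. Each arc contains at least two points, so the pieces that it contains form a nonempty range. We claim that the arcs can be matched to distinct pieces contained in them.

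Otherwise, by Hall's theorem, there is a minimal set $S$ of arcs whose ranges have only $p<|S|$ pieces in their union. By minimality these pieces form a single range, which is not the whole circle because $p<n\le t$. Lift this range to $p+1$ consecutive points of the line. Each arc of $S$ has a lift all of whose points are among these. The hull of those lifts contains no further point, and its demand is at least $|S|+1>p+1$, a contradiction.

Find the matching by Theorem~\ref{thm:matching}. Arcs matched to consecutive pieces share a point. So the circular order of the pieces gives a Hamiltonian cycle if $t=n$. Otherwise, the $t-n$ unmatched pieces break this order into at most $t-n$ paths.
\end{proof}

An \emph{unrolling} of $\M$ is a family with exactly one lift of each arc. Its intersection graph is an interval graph and a spanning subgraph of $G$. We call the unrolling \emph{Hamiltonian} when this graph is.

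\begin{lemma}\label{lem:unroll}
Let $\Phi$ be an $n$-potential that satisfies all the steps with $\iota<n$ but is not feasible. Then there is a Hamiltonian unrolling whose hull $(\alpha,\beta)$ has $\Phi(\alpha,\beta)\le n$.
\end{lemma}

\begin{proof}
Some step $(a,b)$ has $\iota(a,b)=n$ and $\Phi(a,b)\le n$. Let $\I$ be the family of lifts in it. Suppose that $\I$ has two lifts of one arc, the first being $(s,e)$. Then $1\le\iota(s,e)<n$, and so $\Phi(a,b)\ge n+\Phi(s,e)\ge n+2$. This is impossible, so $\I$ is an unrolling.

Suppose that removing $k$ lifts from $\I$ leaves $c\ge2$ components. Their hulls are disjoint, so each contains fewer than $n$ lifts and is satisfied. Adding up their demands gives $(n-k)+c\le\Phi(a,b)\le n$. Thus $c\le k$, and $\I$ is Hamiltonian by Theorem~\ref{thm:interval}.
\end{proof}

\subsection{The characterizations}

\begin{theorem}\label{thm:char}
Let $\M$ be a circular-arc model of $G$. The following are equivalent.
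\begin{enumerate}[(i)]
\item $G$ is Hamiltonian.
\item $G$ is fractionally Hamiltonian.
\item There are $n$ non-integer points of the circle such that, for $1\le k<n$, any $k$ arcs together cover at least $k+1$ of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $G$ is fractionally Hamiltonian. For each edge choose a different non-integer point in the intersection of its two arcs, and give it the weight of the edge. The total weight is $n$. For a nonempty proper set $S$, the edges with an end in $S$ weigh $|S|$ plus half the weight of the edges leaving $S$. Hence $\mu(S)\ge|S|+1$. Applied to a Hamiltonian cycle with unit weights, this shows that (i) implies both (ii) and (iii).

Conversely, each of (ii) and (iii) now gives a weighting as in Lemma~\ref{lem:weights} with $t=n$. If the resulting potential is feasible, apply Lemma~\ref{lem:hall}. If not, apply Lemma~\ref{lem:unroll}.
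\end{proof}

Let $\tau$ be the least $t\ge n$ for which $\M$ has a feasible $t$-potential.

\begin{theorem}\label{thm:pi}
$\pi(G)=\max\{1,\tau-n\}$.
\end{theorem}

\begin{proof}
Take a cover by $k$ paths. Choose a point for each of its edges as above, and one more point in the first arc and in the last arc of each path, all distinct. This gives $n+k$ points, two of which are assigned to each arc. In a nonempty set $S$, at most $|S|-1$ points are assigned twice, so $S$ covers at least $|S|+1$ points. By Lemma~\ref{lem:weights}, $\tau\le n+k$; in particular $\tau\le 2n$. The reverse inequality is given by Lemma~\ref{lem:hall}.
\end{proof}

\subsection{Few laps suffice}

Define
\[
K=\min\{2\ell+3,\ 12\lceil\log n\rceil+14\}.
\]
The next theorem is the core of the algorithms. Its proof compares a walk with its own translates. A standard uncrossing shows that their steps are nested, and we then show that the size of a step grows exponentially with the depth of the nesting.

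We will also need the theorem after an arc is removed from $\M$. In that case $\iota$ and $d$ count only the remaining lifts, while $n$, $P$, and $K$ keep their values. Parts (i) and (ii) of Proposition~\ref{prop:basic} remain true.

\begin{theorem}\label{thm:laps}
Let $\Phi$ be a feasible $t$-potential of $\M$, or of a submodel of $\M$. If there is a tight walk from $x$ to $y$, then there is a tight walk of length less than $KP$ from $x$ to a translate of $y$.
\end{theorem}

\begin{proof}
Let $W$ be a shortest tight walk from $x$ to a translate of $y$, and suppose that its length is at least $KP$. Call the translates $W_j=W-jP$, for $0\le j<K$, the \emph{strands}. Each strand starts no later than $x$ and ends no earlier than $x+P$. The choice of $W$ has two consequences.

\begin{enumerate}[(a)]
\item \emph{Every step of $W$ has $\iota\le n$.} Otherwise $(a,b-P)$ would be tight for some step $(a,b)$ of $W$, by Proposition~\ref{prop:basic}(ii). We could take this step and continue along $W-P$.
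\item \emph{If $(a,b)$ and $(a',b')$ are steps of different strands, then $(a,b')$ and $(a',b)$ are not both tight steps.} Say that the strands are $W_i$ and $W_j$, with $i<j$. If $(a,b')$ were tight, we could follow $W_i$ to $a$, move to $b'$, and follow $W_j$ to its end. Translating by $iP$ would give a shorter tight walk from $x$ to a translate of $y$.
\end{enumerate}

\medskip\noindent\textbf{Case 1:} $K=2\ell+3$.
Choose a segment $(\sigma,\sigma+1)$ with $x\le\sigma<x+P$ that is covered by at most $\ell$ lifts. Each strand has a step $(a,b)$ with $a\le\sigma<b$. Classify these steps by the number of the covering lifts that begin no earlier than $a$, and by whether $\iota(a,\sigma)=0$. There are at most $2\ell+2$ classes, so two of the steps, $(a,b)$ and $(a',b')$, belong to the same class. For every $c>\sigma$ we then have
\[
d(a,c)-d(a',c)=\iota(a,\sigma)-\iota(a',\sigma).
\]
Therefore $d(a,b')+d(a',b)=d(a,b)+d(a',b')=\Phi(a,b')+\Phi(a',b)$. By feasibility both $(a,b')$ and $(a',b)$ are tight, contradicting (b).

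\medskip\noindent\textbf{Case 2:} $K=12\lceil\log n\rceil+14$.
The \emph{block} of a step $(a,b)$ of positive demand is the set $\{\Phi(a)+1,\dots,\Phi(b)\}$. By (a), every block of a strand has between $2$ and $n+1$ elements. The blocks of one strand partition a range of integers.

\medskip\noindent\textbf{Claim 1:} \emph{If blocks of two different strands share at least two elements, then one properly contains the other.}

Let the steps be $(a,b)$ and $(a',b')$, with $a\le a'$. Suppose first that $b\le b'$. Then $\Phi(a',b)\ge2$ counts the common elements. Hence $\Phi(a',b)\ge\iota(a',b)+1$, even if $\iota(a',b)=0$. Also $\Phi(a,b')\ge\iota(a,b')+1$. On the other hand, Proposition~\ref{prop:basic}(i) gives
\[
\Phi(a,b')+\Phi(a',b)=\iota(a,b)+\iota(a',b')+2\le\iota(a,b')+\iota(a',b)+2.
\]
So both lower bounds are equalities, and in particular $\iota(a',b)\ge1$. Thus $(a,b')$ and $(a',b)$ are tight, contradicting (b).

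Therefore $b'<b$, and the first block contains the second. If they were equal, then $(a,b')$ and $(a',b)$ would each contain $(a',b')$ and have the same value of $\Phi$ as it has. They would be tight, again contradicting (b). This proves Claim~1.

\medskip
Say that a block \emph{dominates} a strand if it properly contains a block of that strand.

\medskip\noindent\textbf{Claim 2:} \emph{A block that dominates at least $h$ strands has at least $2^{\lfloor h/6\rfloor}+1$ elements.}

We use induction on $h$, the case $h<6$ being trivial. Let $h\ge6$, and renumber so that the block is $B=\{1,\dots,s\}$, where $s\ge3$. For each dominated strand, let $X$ and $Y$ be its blocks containing $2$ and $s-1$, respectively. Each shares at least two elements with $B$. Neither contains $B$, since the strand has a block properly contained in $B$. By Claim~1, both are proper subsets of $B$.

Different strands have different blocks, also by Claim~1. So at most one strand has $X=\{1,2\}$, at most one has $Y=\{s-1,s\}$, and at most three have $X=Y$. Discard these strands. At least $h-5$ remain. Their blocks $X$ all contain $\{2,3\}$ and hence form a chain, whose largest member $X^*$ dominates at least $h-6$ strands. Likewise, the largest $Y^*$ of their blocks $Y$ dominates at least $h-6$ strands.

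We have $2\in X^*\setminus Y^*$ and $s-1\in Y^*\setminus X^*$. So $X^*$ and $Y^*$ share at most one element, whether or not they belong to the same strand. By induction,
\[
s\ge|X^*|+|Y^*|-1\ge2^{\lfloor h/6\rfloor}+1.
\]
This proves Claim~2.

\medskip
Since $t\ge3$, every strand has a block containing $\Phi(x)+2$. Each such block also contains $\Phi(x)+1$ or $\Phi(x)+3$. So at least $K/2$ of them share two elements and form a chain. The largest one dominates at least $6\lceil\log n\rceil+6$ strands. By Claim~2 it has at least $2n+1$ elements, a contradiction.
\end{proof}

Theorem~\ref{thm:laps} will be applied to the potentials given by the next lemma.

\begin{lemma}\label{lem:least}
Let $\Sigma$ be a set of steps that is closed under translates and contains every step $(x,x+1)$. If some $t$-potential satisfies all the steps of $\Sigma$, then there is such a potential $\Phi$ with $\Phi(0)=0$ and the following property: for every $x$, some tight walk with steps in $\Sigma$ goes from $0$ to a translate of $x$.
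\end{lemma}

\begin{proof}
Let $\Phi(x)$ be the maximum of $\mathrm{weight}(W)-jt$, over all $j\in\Z$ and all walks $W$ from $0$ to $x+jP$ with steps in $\Sigma$. If $\Psi$ is the given potential, then $\Phi(x)\le\Psi(x)-\Psi(0)$. So the maximum exists and $\Phi(0)=0$. Appending a step to a walk shows that $\Phi$ is a $t$-potential satisfying $\Sigma$. A walk that attains the maximum has weight $\Phi(0,x+jP)$, so it is tight.
\end{proof}

\section{The algorithms}\label{sec:alg}

Let $L=K+2$. The algorithms compute $N$ on the first $L+3$ laps and inspect the last three, that is, the set
\[
Z=\{x\in\Z \mid LP\le x<(L+3)P\}.
\]

\subsection{The greedy sweep}

\begin{lemma}\label{lem:sweep}
The values $N(x)$ for $0\le x<(L+3)P$, each with the last step of a walk attaining it, can be computed in $O(Kn)$ time.
\end{lemma}

\begin{proof}
Process $b=1,2,\dots$ in order. Call $a\ge0$ \emph{active} if $a\le b$ and $\iota(a,b)>0$, and let $V(a)=N(a)+\iota(a,b)$. The active positions form a prefix of $0,1,2,\dots$, and $N(b)$ is the maximum of $N(b-1)$ and the values $V(a)+1$ with $a$ active.

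Call an active $a$ a \emph{record} if $V(a)>V(a')$ for all $a'<a$. We keep the list of records, the differences between the values of consecutive records, and the value of the last record, which is the maximum of $V$.

Nothing changes unless a lift $(s,b)$ with $s\ge0$ ends at $b$. In that case we first activate, in order, the inactive positions $a\le s$, with value $N(a)$. Each is appended to the list if its value exceeds that of the last record. Next we must add $1$ to $V(a)$ for all $a\le s$, which creates no new record. If no record lies after $s$, we increase the value of the last record. Otherwise, we decrease the difference stored at the first record after $s$, and delete this record if the difference becomes zero.

Each position is activated once and deleted at most once. Finding the first undeleted position after $s$ is a union-find operation on consecutive integers, which takes constant amortized time \citep{GT}.
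\end{proof}

\subsection{Minimum path covers}

Say that $x$ is \emph{$t$-reducible} if $N(x)\le N(x-jP)+jt$ for some integer $j$ with $1\le j\le x/P$.

\begin{lemma}\label{lem:test}
For $t\ge n$, there is a feasible $t$-potential if and only if every $x\in Z$ is $t$-reducible. In that case, one such potential is
\begin{equation}\label{eq:phi}
\Phi_t(x)=\max\{N(x+jP)-jt \mid j\in\Z,\ 0\le x+jP<LP\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a feasible $t$-potential exists, and take $\Phi$ from Lemma~\ref{lem:least}, with $\Sigma$ the set of all steps. Let $x\in Z$. By Theorem~\ref{thm:laps}, a tight walk goes from $0$ to some $x-jP<KP$. Then $j\ge1$ and
\[
N(x)\le\Phi(x)=\Phi(x-jP)+jt\le N(x-jP)+jt.
\]

Conversely, suppose that every $x\in Z$ is $t$-reducible. Then $N(x)\le\Phi_t(x)$ holds for $0\le x<LP$ by definition, and for $x\in Z$ by induction on $x$. Let $(a,b)$ be a step with $\iota(a,b)\le n$. Translate it so that $0\le a<LP$ and $\Phi_t(a)=N(a)$. By Proposition~\ref{prop:basic}(iii), $b<(L+3)P$. Hence
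\[
\Phi_t(b)\ge N(b)\ge N(a)+d(a,b)=\Phi_t(a)+d(a,b),
\]
and $\Phi_t$ is a feasible $t$-potential.
\end{proof}

It follows that
\begin{equation}\label{eq:tau}
\tau=\max\left\{n,\ \max_{x\in Z}\ \min_{1\le j\le x/P}\left\lceil\frac{N(x)-N(x-jP)}{j}\right\rceil\right\}.
\end{equation}
Algorithm~\ref{alg:cover} is correct by Theorem~\ref{thm:pi} and Lemmas~\ref{lem:hall} and~\ref{lem:test}. Each of its lines takes $O(Kn)$ time.

\begin{algorithm}
\caption{Minimum path cover.}\label{alg:cover}
\textbf{Input:} A circular-arc model $\M$ of $G$.

\textbf{Output:} A minimum path cover of $G$.
\begin{enumerate}
\item Compute $N$ as in Lemma~\ref{lem:sweep}.
\item Compute $\tau$ by \eqref{eq:tau}, and one period of $\Phi_\tau$ by \eqref{eq:phi}.
\item Apply Lemma~\ref{lem:hall} to $\Phi_\tau$. If $\tau>n$, output the resulting paths. Otherwise, output the resulting cycle with one edge removed.
\end{enumerate}
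\end{algorithm}

\subsection{Hamiltonian cycles}

When $\tau=n$, Algorithm~\ref{alg:cover} already finds a Hamiltonian cycle. When $\tau>n$, the graph may still be Hamiltonian, as in the example of Section~\ref{sec:why}. For an integer $a$, let $\I(a)$ be the unrolling formed by the lifts that begin in $[a,a+P)$. Testing all these unrollings would take quadratic time. The next lemma shows that a walk witnessing $\tau>n$ points to the right one.

\begin{lemma}\label{lem:open}
Suppose that $G$ is Hamiltonian, $\ell\ge1$, and $\tau>n$. If $x\in Z$ is not $n$-reducible, then every walk of maximum weight from $0$ to $x$ has a step $(a,b)$ such that $b-a\ge P$ and $\I(a)$ is Hamiltonian.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:char} and Lemma~\ref{lem:weights}, some $n$-potential $\Psi$ satisfies all the steps with $\iota<n$. It is not feasible, so Lemma~\ref{lem:unroll} gives a Hamiltonian unrolling $\I_0$ whose hull $(\alpha_0,\beta_0)$ has $\Psi(\alpha_0,\beta_0)\le n$. Let $\I_i=\I_0+iP$, with hull $(\alpha_i,\beta_i)$. These families partition the lifts. Since $\ell\ge1$, we have $\beta_i\ge\alpha_{i+1}$, and every step shorter than $P$ has $\iota<n$.

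Call a step \emph{special} if the family of lifts in it is some $\I_i$. Call it \emph{ordinary} if it has $\iota\le n$ and is not special. A special step $(a,b)$ has $b-a\ge P$ and $\I(a)=\I_i$. Indeed, if a lift of $\I_i$ began at $a+P$ or later, then the previous lift of the same arc would also lie in $(a,b)$.

Consider a walk of maximum weight from $0$ to $x$. It has no step with $\iota>n$, as otherwise $x$ would be $n$-reducible by Proposition~\ref{prop:basic}(ii). If it has a special step, we are done. So assume that all its steps are ordinary. We derive a contradiction by showing that $x$ is $n$-reducible.

\medskip\noindent\textbf{Claim 1:} \emph{Let $\Theta$ be an $n$-potential that satisfies the steps with $\iota<n$ and has $\Theta(\alpha_0,\beta_0)\le n$. Then $\Theta(\beta_i)=\Theta(\alpha_{i+1})$ for all $i$. Moreover, take $k$ lifts in a step $(a,b)$, and let the families $\I_i$ divide them into $r$ nonempty parts. If no part has the same hull as its family $\I_i$, then $\Theta(a,b)\ge k+r$.}

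The first assertion holds because $\Theta(\alpha_{i+1})\le\Theta(\beta_i)\le\Theta(\alpha_i)+n=\Theta(\alpha_{i+1})$. So $\Theta$ is constant on the overlap of the hulls of any two families. It increases by at least $2$ along each lift, and hence $(\alpha_i,\beta_i)$ contains only the lifts of $\I_i$. Consequently, the hull of each part has $\iota<n$ and is satisfied. The demands of these hulls add up to at least $k+r$, and $\Theta$ is constant on their overlaps. This proves Claim~1.

\medskip
Claim~1 applies to the lifts in any ordinary step, so $\Psi$ satisfies all the ordinary steps. Let $\Phi$ be given by Lemma~\ref{lem:least} for the set of ordinary steps. By our assumption, $N(x)\le\Phi(x)$. Since $\tau>n$, the potential $\Phi$ fails to satisfy some special step. Hence $\Phi(\alpha_0,\beta_0)\le n$, and Claim~1 applies to $\Phi$.

From now on, tightness refers to $\Phi$. By Claim~1, the lifts in a tight ordinary step $(a,b)$ of positive demand belong to a single $\I_i$. Their hull has the same demand and is satisfied, so $\Phi$ takes the same values at the ends of the hull as at $a$ and $b$. Thus
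\begin{equation}\label{eq:range}
\Phi(\alpha_i)\le\Phi(a)<\Phi(b)\le\Phi(\alpha_{i+1}).
\end{equation}

Let $A$ be the arc whose lifts begin at the points $\alpha_i$. Let $W$ be a shortest tight walk of ordinary steps from $0$ to a translate $z$ of $x$. Split $W$ into $W'$ followed by $W''$, where $W''$ starts with the first step that contains a lift of $A$. If there is no such step, $W''$ is empty.

\medskip\noindent\textbf{Claim 2:} \emph{The length of $W''$ is less than $2P$.}

Let $(a,b)$ be the first step of $W''$, with lifts in $\I_i$. Then $a\le\alpha_i$, and $\Phi(a)=\Phi(\alpha_i)$ by \eqref{eq:range}. Suppose that $\Phi(z)>\Phi(\alpha_{i+1})$. Write the step of $W$ in which $\Phi$ first exceeds $\Phi(\alpha_{i+1})$ as $(a'+P,b'+P)$. By \eqref{eq:range}, the lifts in $(a',b')$ belong to $\I_i$, and $\Phi(a')=\Phi(a)$.

If $a\le a'$, then $(a,a')$ contains no lift, and $a,a',b'$ is a tight walk of ordinary steps. If $a'<a$, then $(a,b')$ contains the same lifts as $(a',b')$, so it is tight and ordinary. In either case we can follow $W$ to $a$, move to $b'$, and continue along $W-P$. This contradicts the choice of $W$. Hence $\Phi(z)\le\Phi(a)+n<\Phi(a+2P)$, which proves Claim~2.

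\medskip
Let $\M'$ be obtained from $\M$ by removing $A$. No lift of $\M'$ begins at a point $\alpha_i$, so Claim~1 shows that $\Phi$ is feasible for $\M'$. The walk $W'$ is tight in $\M'$. By Theorem~\ref{thm:laps}, we may replace it with a walk of length less than $KP$ that is tight in $\M'$ and ends at a translate of its last point. Append the corresponding translate of $W''$. The new walk ends at some $x-jP<(K+2)P\le x$. Demands in $\M$ are at least those in $\M'$, so its weight in $\M$ is at least $\Phi(x-jP)$. Therefore
\[
N(x)\le\Phi(x)\le N(x-jP)+jn
\]
with $j\ge1$, which is the desired contradiction.
\end{proof}

\begin{algorithm}
\caption{Hamiltonian cycle.}\label{alg:cycle}
\textbf{Input:} A circular-arc model $\M$ of $G$.

\textbf{Output:} A Hamiltonian cycle of $G$, or the answer that there is none.
\begin{enumerate}
\item If $\ell=0$, cut the circle at an uncovered segment, apply Theorem~\ref{thm:interval}, and stop.
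\item Compute $N$ and $\tau$. If $\tau=n$, output the cycle that Lemma~\ref{lem:hall} obtains from $\Phi_n$, and stop.
\item Choose $x\in Z$ that is not $n$-reducible, and trace back a walk of maximum weight from $0$ to $x$.
\item For each step $(a,b)$ of this walk with $b-a\ge P$, apply Theorem~\ref{thm:interval} to $\I(a)$. If a Hamiltonian cycle is found, output it and stop.
\item Answer that $G$ is not Hamiltonian.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every cycle output by Algorithm~\ref{alg:cycle} is a Hamiltonian cycle of $G$. The point $x$ in line~3 exists by Lemma~\ref{lem:test}, and a negative answer is correct by Lemma~\ref{lem:open}. The walk has fewer than $L+3$ steps of length at least $P$, and each unrolling is built and tested in $O(n)$ time. So Algorithms~\ref{alg:cover} and~\ref{alg:cycle} both take $O(Kn)=O(n\cdot\min\{\ell+1,\log n\})$ time. By \eqref{eq:load} this is $O(n+m)$, which also covers the computation of $\M$.
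\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that Hamiltonian cycles, Hamiltonian paths, and minimum path covers of circular-arc graphs can be found in time linear in the size of the graph, as they can for interval graphs. Neither the normal nor the Helly property is required. On the structural side, $1$-toughness no longer suffices on the circle, but fractional Hamiltonicity does.

When the input is an unsorted list of arcs, our algorithms run within the $O(n\log n)$ time of a comparison sort. When the extremes are already sorted, we reach the $O(n)$ bound of the interval case only for bounded $\ell$, and the general case remains open. The extra factor comes entirely from Theorem~\ref{thm:laps}. It would be interesting to determine the best value of $K$ in that theorem, and to know whether successive laps can share their work.

\begin{thebibliography}{99}

\bibitem[Arikati and Pandu~Rangan(1990)]{AP}
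S.~R. Arikati and C.~Pandu~Rangan. Linear algorithm for optimal path cover problem on interval graphs. \emph{Inform. Process. Lett.} 35, 1990.

\bibitem[Bartholdi et~al.(1980)]{BOR}
J.~J. Bartholdi, J.~B. Orlin, and H.~D. Ratliff. Cyclic scheduling via integer programs with circular ones. \emph{Oper. Res.} 28, 1980.

\bibitem[Chang et~al.(1999)]{CPL}
M.-S. Chang, S.-L. Peng, and J.-L. Liaw. Deferred-query: an efficient approach for some problems on interval graphs. \emph{Networks} 34, 1999.

\bibitem[Damaschke(1993)]{Damaschke}
P.~Damaschke. Paths in interval graphs and circular arc graphs. \emph{Discrete Math.} 112, 1993.

\bibitem[Dantzig et~al.(1954)]{DFJ}
G.~Dantzig, R.~Fulkerson, and S.~Johnson. Solution of a large-scale traveling-salesman problem. \emph{J. Oper. Res. Soc. Amer.} 2, 1954.

\bibitem[Gabow and Tarjan(1985)]{GT}
H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. System Sci.} 30, 1985.

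\bibitem[Hung and Chang(2006)]{HC06}
R.-W. Hung and M.-S. Chang. Solving the path cover problem on circular-arc graphs by using an approximation algorithm. \emph{Discrete Appl. Math.} 154, 2006.

\bibitem[Hung and Chang(2011a)]{HC11a}
R.-W. Hung and M.-S. Chang. Linear-time certifying algorithms for the path cover and Hamiltonian cycle problems on interval graphs. \emph{Appl. Math. Lett.} 24, 2011.

\bibitem[Hung and Chang(2011b)]{HC11b}
R.-W. Hung and M.-S. Chang. An efficient certifying algorithm for the Hamiltonian cycle problem on circular-arc graphs. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem[Keil(1985)]{Keil}
J.~M. Keil. Finding Hamiltonian circuits in interval graphs. \emph{Inform. Process. Lett.} 20, 1985.

\bibitem[Liang and Blum(1995)]{LB}
Y.~D. Liang and N.~Blum. Circular convex bipartite graphs: maximum matching and Hamiltonian circuits. \emph{Inform. Process. Lett.} 56, 1995.

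\bibitem[Liang and Manacher(1993)]{LM}
Y.~D. Liang and G.~K. Manacher. An $O(n\log n)$ algorithm for finding a minimal path cover in circular-arc graphs. In \emph{Proc. 21st ACM Computer Science Conference}, 1993.

\bibitem[Liang et~al.(1994)]{LMRM}
Y.~D. Liang, G.~K. Manacher, C.~Rhee, and T.~Mankus. A linear algorithm for finding Hamiltonian circuits in circular-arc graphs. In \emph{Proc. 32nd ACM Southeast Conference}, 1994.

\bibitem[Lin et~al.(2011)]{LSS}
M.~C. Lin, F.~J. Soulignac, and J.~L. Szwarcfiter. Subclasses of normal Helly circular-arc graphs. arXiv:1103.3732, 2011.

\bibitem[McConnell(2003)]{McConnell}
R.~M. McConnell. Linear-time recognition of circular-arc graphs. \emph{Algorithmica} 37, 2003.

\bibitem[Shih et~al.(1992)]{SCH}
W.-K. Shih, T.~C. Chern, and W.-L. Hsu. An $O(n^2\log n)$ algorithm for the Hamiltonian cycle problem on circular-arc graphs. \emph{SIAM J. Comput.} 21, 1992.

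\end{thebibliography}

\end{document}
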